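\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\d{{\sf d}}
\def\X{{\sf X}}
\def\St{{\sf S}}
\newcommand{\Sec}{\mathsf{Sec}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}

\begin{document}
\title[Sectional Curvature and Alexandrov Bounds]{Pointwise Sectional Curvature\\ and\\ Alexandrov Bounds for Geodesic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that curvature bounds in the sense of Alexandrov can be verified point by point, in complete geodesic spaces of any dimension. Such a space has curvature $\ge\kappa$ if and only if at each point its curvature is finite from below and its sectional curvature, read off from the fourth order term of the squared distance, is $\ge\kappa$. The same holds for upper bounds if geodesics are locally unique and depend continuously on their endpoints. This answers a challenge of Sturm, for the version of his sectional curvature in which the two directions may vary with the scale.

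In particular, triangle comparison with an error $o(r^4)$ in the ball of radius $r$ around each point implies exact triangle comparison.
\end{abstract}

\tableofcontents

\section{Introduction and summary of main results}

On a Riemannian manifold, sectional curvature is attached to single points, and the theorems of Toponogov and Cartan--Hadamard turn pointwise bounds for it into comparison of triangles. For general geodesic spaces only the passage from local to global is classical: Alexandrov's theory starts from comparison in a whole neighborhood.

In order to study the Kantorovich-Wasserstein and Hellinger-Kantorovich geometries, Sturm \cite{Stu26} introduced a pointwise sectional curvature for arbitrary geodesic spaces. He showed that Alexandrov bounds imply bounds for it, and he asked under which additional assumptions the converse is true \cite[Challenge 2.5]{Stu26}. We give necessary and sufficient conditions, for lower and for upper bounds. They involve no dimension bound, no compactness, no extendability of geodesics and no reference measure. Thus they also make sense on spaces of measures.

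\medskip

\paragraph{\bf a} Let $(\X,\d)$ be a complete geodesic space. A \emph{hinge} $H=(\alpha,\beta)$ is a pair of nonconstant geodesics $[0,1]\to\X$ with a common initial point, the \emph{vertex}. We write $s,t$ for the lengths of the two legs, $d:=\d(\alpha_1,\beta_1)$, and $\rho:=\max\{s,t,d\}$ for the \emph{size}. As in \cite{Stu26}, the angle $\theta\in[0,\pi]$ is defined by
$$\limsup_{\lambda\to0}\lambda^{-2}\,\d^2(\alpha_\lambda,\beta_\lambda)=s^2+t^2-2st\cos\theta ,$$
and the curvature is extracted from the quotient
$$Q(H):=3\,\frac{s^2+t^2-2st\cos\theta-d^2}{s^2t^2\sin^2\theta}.$$
Sturm's lower and upper curvatures arise by shortening the legs of one hinge at comparable rates. We keep the vertex fixed, but allow the legs to change. Call a sequence of hinges with vertex $z$ \emph{admissible} if $\rho\to0$, if $s/t+t/s$ is bounded, and if $\theta$ stays in a compact subset of $(0,\pi)$. Put
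$$\underline\Sec_z:=\inf\,\liminf_{j\to\infty}Q(H_j),\qquad \overline\Sec_z:=\sup\,\limsup_{j\to\infty}Q(H_j),$$
with infimum and supremum over all admissible sequences. On a Riemannian manifold these are the extremal sectional curvatures at $z$.

\medskip

\paragraph{\bf b} Some additional assumption is needed, since $Q$ vanishes on strictly convex normed spaces and on flat cones. Ours is qualitative and does not involve $\kappa$. For a point $p$, a geodesic $\gamma:[0,1]\to\X$ and $\tau\in[0,1]$ let
$$\St:=(1-\tau)\,\d^2(p,\gamma_0)+\tau\,\d^2(p,\gamma_1)-\tau(1-\tau)\,\d^2(\gamma_0,\gamma_1)-\d^2(p,\gamma_\tau),$$
which is zero in a Hilbert space. We say that the curvature is \emph{finite from below at $z$} if $\St\le O(r^4)$ for all $p$ and $\gamma$ in $B_r(z)$ as $r\to0$. It is \emph{finite from above at $z$} if $\St\ge -O(r^4)$. The constants may depend on $z$ in an arbitrary way.

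\medskip

\paragraph{\bf c} Our main result, Theorem \ref{main}, reads as follows.
\begin{itemize}
\item $\X$ has curvature $\ge\kappa$ in the sense of Alexandrov if and only if at every $z\in\X$ the curvature is finite from below and $\underline\Sec_z\ge\kappa$.
\item $\X$ locally has curvature $\le\kappa$ in the sense of Alexandrov if and only if geodesics are locally unique and continuous in their endpoints, and at every $z\in\X$ the curvature is finite from above and $\overline\Sec_z\le\kappa$.
\end{itemize}
In particular, the best curvature bound of any Alexandrov space, of finite or infinite dimension, is $\inf_z\underline\Sec_z$. The global theorems of Toponogov and Cartan--Hadamard now apply under these pointwise hypotheses.

\medskip

\paragraph{\bf d} One consequence mentions neither angles nor tangent cones (Corollary \ref{jets}): \emph{$\X$ has nonnegative curvature if and only if at each point $z$}
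$$\St\le o(r^4)\qquad\text{\emph{on }}B_r(z)\text{\emph{ as }}r\to0.$$
There are analogous statements for all $\kappa$ and for upper bounds. The difficulty is visible here. An error $o(r^4)$ gives no direct control of triangles of diameter $r$ and width less than $r^2$, whereas the conclusion is an exact inequality for all triangles. Moreover, no uniformity in $z$ is assumed.

\medskip

\paragraph{\bf e} The first half of the proof rests on a linear differential inequality. For $\kappa=0$, let $E$ be the amount by which the hinge with both legs shortened by the factor $\lambda$ violates comparison. Let $E^*,E^{**}$ be the same quantities at the other two corners of its triangle. Then
$$\lambda\frac{d}{d\lambda}E\le 2E+E^*+E^{**}.$$
The coefficients add up to $4$, which is the order at which curvature appears. Hence a violation of any shape propagates to arbitrarily small scales with no loss in $E/\rho^4$. The worst violations turn out to be asymptotically equilateral (Proposition \ref{equi}). Combined with Baire's theorem, this turns the finiteness assumption into an actual curvature bound $k$ on a suitable ball.

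The second half shows that $k$ cannot be optimal unless it is at least as good as $\kappa$ (Proposition \ref{improve}). Here the vertex of an almost extremal hinge has to be moved to a point where the hypothesis on $\Sec$ is already effective at the given scale.

\medskip

\paragraph{\bf f} The variation of comparison angles along the sides of a triangle goes back to Alexandrov \cite{Ale57}, and Lemma \ref{var} is a renormalized form of it. Alexandrov also characterized upper bounds by the ratio of excess and area. That criterion tests all triangles near a point, however thin, with an error relative to their area; see the survey \cite{BN93}. The local-to-global theorem for lower bounds is due in this generality to Burago, Gromov and Perelman \cite{BGP92}. We use the proof of Lang and Schroeder \cite{LS13}, which follows Plaut. Lemma \ref{tube} is a variant of a step in Petrunin's globalization theorem \cite{Pet16}, with a different proof. The use of nested triangles and of Baire category is modeled on the theorems of Goursat and Looman--Menchoff.

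A different infinitesimal approach uses a distributional curvature tensor. Gigli \cite{Gig19} proposed it for RCD spaces, and the resulting characterization of finite-dimensional Alexandrov spaces is proved in the recent preprint \cite{OAI26}. That approach needs a measure and a finite dimension.

\medskip

\paragraph{\bf g} Two questions remain open. We do not know whether, in this generality, the directions can be frozen as in the original definition of \cite{Stu26}. Our condition coincides with Sturm's whenever the limit in his definition is uniform over pairs of geodesics at $z$ with angle bounded away from $0$ and $\pi$. We also do not know whether finiteness can be replaced by an assumption on the tangent cones alone.

\section{Hinges, angles, and finite curvature}

Throughout, $(\X,\d)$ is a complete geodesic space, and geodesics are shortest curves of constant speed. We treat both kinds of bounds at once by means of a sign:
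$$\sigma=1\ \text{ for lower bounds},\qquad \sigma=-1\ \text{ for upper bounds}.$$
Thus the bound $k$ is \emph{weaker} than $k'$ if $\sigma k<\sigma k'$. All hinges are assumed to be so small that the model triangles exist. The letter $C$ denotes constants which depend only on a bound for the curvature parameters involved and on the constant $C_0$ in \eqref{F} below.

\subsection{The defect of a hinge}
Given $\kappa$, let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$, $\sn'(0)=1$. Put $\cs:=\sn'$ and $\md(r):=\int_0^r\sn$. Then $\cs=1-\kappa\md$ and $\sn^2=\md\cdot(1+\cs)$. In the model plane of curvature $\kappa$, the side $\ell_\kappa=\ell_\kappa(s,t,\phi)$ opposite to an angle $\phi$ with legs $s,t$ is given by
\begin{equation}\label{cos}
\md(\ell_\kappa)=\md(s)\cs(t)+\md(t)-\sn(s)\sn(t)\cos\phi .
\end{equation}

\begin{lemma} There is a function $G$, analytic near $0\in\R^3$, with $G(0)=1/3$ and
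\begin{equation}\label{exp}
\ell_\kappa^2=s^2+t^2-2st\cos\phi-\kappa\, s^2t^2\sin^2\phi\cdot G(\kappa s^2,\kappa t^2,\kappa st\cos\phi).
\end{equation}
\end{lemma}

\begin{proof} By \eqref{cos}, $\kappa\ell_\kappa^2$ is an analytic function of $(p,q,m)=\kappa\,(s^2,t^2,st\cos\phi)$. It equals $p+q-2m$ for $m=\pm\sqrt{pq}$, $p,q\ge0$. By Weierstrass division in $m$, the difference is a multiple of $pq-m^2$. The value $G(0)$ is computed in \cite[Lemma 2.1]{Stu26}.
\end{proof}

We denote by $\tilde\theta_\kappa$ the comparison angle of a hinge, so that $d=\ell_\kappa(s,t,\tilde\theta_\kappa)$. In terms of three points we write $\tilde\angle_\kappa(p,z,q)$. A hinge or a triangle is called \emph{thick} if all angles of its Euclidean comparison triangle are at least $1^\circ$. From \eqref{exp} we get
\begin{align}
\ell_k^2-\ell_{k'}^2&=\tfrac{k'-k}3\,s^2t^2\sin^2\phi\,\big(1+O(\rho^2)\big),\label{diff1}\\
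\cos\tilde\theta_k-\cos\tilde\theta_{k'}&=\tfrac{k'-k}6\,st\sin^2\tilde\theta_0\,\big(1+O(\rho^2)\big)\qquad\text{for thick hinges}.\label{diff2}
\end{align}

\begin{definition} The \emph{defect} of a hinge $H$ is
$$E_\kappa(H):=\sigma\big[\md(d)-\md(\ell_\kappa(s,t,\theta))\big]=\sigma\,\sn(s)\sn(t)\,\big(\cos\theta-\cos\tilde\theta_\kappa\big).$$
The hinge is \emph{$\kappa$-bad} if $E_\kappa(H)>0$. We say that \emph{the bound $\kappa$ holds near $z$} if some ball around $z$ contains no $\kappa$-bad hinge.
\end{definition}

Note that $2E_\kappa=\sigma(d^2-\ell_\kappa^2)(1+O(\rho^2))$. For a degenerate hinge with one leg of length zero we put $E_\kappa:=0$.

\subsection{Finite curvature}

\begin{definition} The curvature is \emph{finite at $z$} (from below if $\sigma=1$, from above if $\sigma=-1$), with constants $C_0,r_0>0$, if
\begin{equation}\label{F}
\sigma\,\St\le C_0\,r^4
\end{equation}
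for all $r<r_0$, all points $p$ and geodesics $\gamma$ in the open ball $B_r(z)$, and all $\tau\in[0,1]$. It is \emph{uniformly finite} on a set if the same constants work at all of its points.
\end{definition}

For fixed $C_0,r_0$, the set of points $z$ with this property is closed, since geodesics are compact.

\begin{lemma}\label{angles} Let the curvature be finite at $x$, and let $H=(\alpha,\beta)$ have vertex $x$.
\begin{enumerate}[\rm (i)]
\item $\lambda^{-1}\d(\alpha_{\lambda a},\beta_{\lambda b})\to\ell_0(as,bt,\theta)$ as $\lambda\to0$, for all $a,b>0$. Moreover, $\theta$ is the Alexandrov angle of $H$.
\item $\d(\alpha_h,\beta_1)\le t-hs\cos\theta+o(h)$ as $h\to0$.
\item Adjacent angles at $x$ have sum $\ge\pi$. If $\sigma=1$, the sum equals $\pi$.
\item If $\rho<r_0$, then $\sigma\big(d^2-\ell_0^2(s,t,\theta)\big)\le12\,C_0\rho^4$. Consequently $E_\kappa(H)\le C\rho^4$, and $|d^2-\ell_0^2(s,t,\theta)|\le C\rho^4$ if $H$ is $\kappa$-bad.
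\end{enumerate}
\end{lemma}

\begin{proof} Put $r(a,b):=\max\{as,bt\}$ and
$$g(a,b):=\frac{a^2s^2+b^2t^2-\d^2(\alpha_a,\beta_b)}{2ab}.$$
For $a'\le a$, the quantity $\St$ for the point $\beta_b$, the geodesic $\alpha|_{[0,a]}$ and $\tau=a'/a$ equals $2a'b\,(g(a',b)-g(a,b))$. Using this once for each leg, we obtain for $r(a,b)<r_0$
\begin{equation}\label{g1}
\sigma\big(g(a',b')-g(a,b)\big)\le C_0\,\frac{r(a,b)^4}{a'b'}\qquad(a'\le a,\ b'\le b).
\end{equation}
Halving both parameters repeatedly and summing a geometric series gives
\begin{equation}\label{g2}
\sigma\big(g(\lambda a,\lambda b)-g(a,b)\big)\le 6\,C_0\,\frac{r(a,b)^4}{ab}\qquad(0<\lambda\le1).
\end{equation}
Let $(a',b')$ be any other pair and $\mu:=\lambda\max\{a'/a,b'/b\}$. By \eqref{g1}, $\sigma g(\lambda a',\lambda b')\le\sigma g(\mu a,\mu b)+O(\lambda^2)$. Together with \eqref{g2}, this shows that the upper limit of $\sigma g$ along any ray through the origin is at most its lower limit along any other ray. So all these limits exist and equal $\sigma st\cos\theta$. This proves the first claim in (i). Letting $\lambda\to0$ in \eqref{g2} and using \eqref{exp} gives (iv).

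Let $A=as$ and $B=bt\ge NA$. The triangle inequality through the point of $\beta$ at distance $NA$ from $x$ gives, uniformly in $B$,
$$\d(\alpha_a,\beta_b)\le B-A\,\mu_N+o(A),\qquad \mu_N:=N-\ell_0(1,N,\theta).$$
Since $\mu_N\to\cos\theta$ as $N\to\infty$, this proves (ii). It also shows that the cosine of the Euclidean comparison angle is at least $\mu_N-o(1)$ for $B\ge NA$. For $1/N\le B/A\le N$ the convergence in (i) is uniform, by the Lipschitz continuity of $\d$. Hence $\theta$ is the Alexandrov angle.

The first claim in (iii) is the triangle inequality for angles. If $\theta_1,\theta_2$ are adjacent, take a piece of the geodesic of length $2h$ centered at $x$, a point $p$ on the common leg at distance $h$, and $\tau=1/2$. Then $\St=-h^2(\cos\theta_1+\cos\theta_2)+o(h^2)$. For $\sigma=1$ this forces $\theta_1+\theta_2\le\pi$.
\end{proof}

\emph{From now on, until the end of Section \ref{sec-ext}, the curvature is assumed to be finite at every point.}

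\subsection{Classical facts}
By Lemma \ref{angles}, the bound $k$ holds near $z$ if and only if a neighborhood of $z$ has curvature $\ge k$, resp.\ $\le k$, in the sense of Alexandrov. In a small ball around such a point the following holds; see \cite[Ch.~8, 9]{AKP24} and \cite[Ch.~II.1, II.2]{BH99}.

The product of $\sigma$ and the comparison angle is nonincreasing in the lengths of the legs. For a unit speed geodesic $\gamma$ and a point $p$, the function $\varphi=\md(\d(p,\gamma))$, with $\md$ taken for the curvature $k$, defines a nonnegative measure
$$\nu:=-\sigma\,(\varphi''+k\varphi-1).$$
If $H$ consists of $\gamma|_{[a,b]}$ and a geodesic from $\gamma(a)$ to $p$, then solving this equation for $\varphi$ gives
\begin{equation}\label{nu}
-E_k(H)=\int_{(a,b)}\sn(b-u)\,d\nu(u)+\sigma\sn(b-a)\Big[-\sn\big(\d(p,\gamma(a))\big)\cos\theta-\varphi'(a+)\Big].
\end{equation}
The last term is nonnegative by the first variation formula. It vanishes if $\sigma=-1$. It also vanishes if $a$ is an interior parameter at which $\varphi$ is differentiable, by Lemma \ref{angles}(ii),(iii). For $\sigma=1$, the three angles between three geodesics from one point have sum $\le2\pi$.

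For upper bounds we need the following assumption.
\begin{itemize}
\item[(U)] Every point has a neighborhood in which any two points are joined by exactly one geodesic of $\X$, and this geodesic depends continuously on its endpoints.
\end{itemize}

\begin{lemma}\label{glob} There is $r_1>0$, depending only on a bound for $|k|$, with the following property. Let $r<r_1$ and let the bound $k$ hold near every point of $B_{100r}(z)$. If $\sigma=-1$, let this ball lie in a neighborhood as in {\rm (U)}. Then $B_{2r}(z)$ contains no $k$-bad hinge.
\end{lemma}

\begin{proof} For $\sigma=1$ we use the main step in \cite{LS13}. In a geodesic space in which adjacent angles have sum $\pi$, every $k$-bad hinge of perimeter $P$ (with $P<2\pi/\sqrt k$ if $k>0$) meets a $k$-bad hinge of perimeter less than $\frac45P$. Starting in $B_{2r}(z)$ and iterating, we would find bad hinges which shrink to a point of $B_{100r}(z)$.

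For $\sigma=-1$ we use Alexandrov's patchwork \cite[Prop.~II.4.9]{BH99}. If a small triangle is swept out by a continuous family of geodesics from one vertex to the opposite side, inside a space of local curvature $\le k$, then its angles do not exceed the comparison angles.
\end{proof}

\section{Propagation of the defect to small scales}

In this section $\kappa$ is fixed, and we write $E=E_\kappa$ and $\tilde\theta=\tilde\theta_\kappa$.

\subsection{The variation formula}
Given $H=(\alpha,\beta)$ with vertex $x$ and $a,b\in(0,1]$, let $H_{a,b}$ be the hinge with legs $\alpha|_{[0,a]}$ and $\beta|_{[0,b]}$. Join $\alpha_a$ to $\beta_b$ by any geodesic. The resulting triangle has two more hinges, $H^*_{a,b}$ with vertex $\alpha_a$ and $H^{**}_{a,b}$ with vertex $\beta_b$. Put
$$c(a,b):=\frac{E(H_{a,b})}{\sn(as)\sn(bt)}=\sigma\big(\cos\theta-\cos\tilde\theta(H_{a,b})\big).$$
On the diagonal we write $H_\lambda$, $c(\lambda)$, and so on. The function $c$ is locally Lipschitz, and $c(\lambda)\to0$ as $\lambda\to0$ by Lemma \ref{angles}(i).

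\begin{lemma}\label{var} For almost all $\lambda$ and $a$ in $(0,1)$,
\begin{align}
c'(\lambda)&\le\frac1{\sn(\lambda s)\sn(\lambda t)}\bigg[\frac{s\,E(H^*_\lambda)}{\sn(\lambda s)}+\frac{t\,E(H^{**}_\lambda)}{\sn(\lambda t)}\bigg],\label{diag}\\
\frac{d}{da}\,c(a,1)&\le\frac{s\,E(H^*_{a,1})}{\sn^2(as)\sn(t)}.\label{side}
\end{align}
\end{lemma}

\begin{proof} Put $A=as$, $B=bt$, $f=\d(\alpha_a,\beta_b)$, and let $\theta^*,\theta^{**}$ be the angles of $H^*_{a,b}$, $H^{**}_{a,b}$. Consider a parameter on one of the two paths at which $f$ is differentiable and positive. Cut the geodesic from $\alpha_a$ to $\beta_b$ at its midpoint and apply Lemma \ref{angles}(ii) at both ends. For $\sigma=-1$ we move the ends backward. For $\sigma=1$ we move them forward and use Lemma \ref{angles}(iii). In both cases,
\begin{equation}\label{fv}
\sigma\dot f\le\sigma\big(\dot A\cos\theta^*+\dot B\cos\theta^{**}\big).
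\end{equation}
Now let $D:=\md(f)-\md(\ell_\kappa(A,B,\theta))$. If $\partial_Af$ is replaced by $\cos\theta^*$, then \eqref{cos} and the two identities preceding it yield
\begin{align*}
\sn(A)\,\partial_AD-\cs(A)\,D&=\md(B)-\md(A)\cs(f)-\md(f)+\sn(A)\sn(f)\cos\theta^*\\
&=\sigma E(H^*_{a,b}).
\end{align*}
The same holds with $A$ and $B$ interchanged. Since $c=\sigma D/(\sn A\,\sn B)$, the claims follow from \eqref{fv}. Where $f=0$, we have $A=B$ and the derivative of $\md(f)$ vanishes, so the same computation applies.
\end{proof}

\subsection{The descent}
Let the curvature be uniformly finite on an open set $V$. In the rest of this section, all hinges have their legs in $V$, and their size is below a threshold which depends only on $\kappa,C_0,r_0$.

\begin{lemma}\label{step} Let $H$ be $\kappa$-bad and $\mathcal R:=\{\lambda\in(0,1):0<c(\lambda)<c(1)\}$.
\begin{enumerate}[\rm (i)]
\item There is a measurable function $e$ on $(0,1)$ with
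$$0\le e(\lambda)\le E(H^*_\lambda)_++E(H^{**}_\lambda)_+\le C\lambda^4\rho^4,\qquad E(H)\le(1+C\rho^2)\int_{\mathcal R}\frac{e(\lambda)}{\lambda^3}\,d\lambda .$$
\item $\big|\d^2(\alpha_\lambda,\beta_\lambda)-\lambda^2d^2\big|\le C(1-\lambda)\lambda^2\rho^4$ for $\lambda\in\mathcal R$.
\item There are $\lambda\in\mathcal R$ and $H'\in\{H^*_\lambda,H^{**}_\lambda\}$ such that
\begin{equation}\label{succ}
E(H')\ge\big(1+\rho\,(\lambda-\tfrac34)\big)\,\lambda^4\,E(H),\qquad \rho(H')\le\lambda\rho\,\big(1+C(1-\lambda)\rho^2\big).
\end{equation}
\end{enumerate}
\end{lemma}

We call $H'$ a \emph{successor} of $H$. It is again $\kappa$-bad.

\begin{proof} (i) By \eqref{diag}, the function $e:=\lambda^3st\,c'_+/(1+C\rho^2)$ satisfies the first bound, after a change on a null set. The second follows from Lemma \ref{angles}(iv), since $\rho(H_\lambda)\le2\lambda\rho$. The truncation of $c$ to the interval $[0,c(1)]$ runs from $0$ to $c(1)$. Hence $c(1)\le\int_{\mathcal R}c'_+$.

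(ii) By (i), $0\le c(1)-c(\lambda)\le C(1-\lambda)\rho^4/(st)$ for $\lambda\in\mathcal R$. By \eqref{exp}, the function $\lambda^{-2}\ell_\kappa^2(\lambda s,\lambda t,\phi)$ is $C\rho^4$-Lipschitz in $\lambda$ and $3st$-Lipschitz in $\cos\phi$. Compare its values at $(\lambda,\tilde\theta(H_\lambda))$ and at $(1,\tilde\theta(H))$.

(iii) The second inequality follows from (ii). If the first failed for all choices, then (i) would give
$$1\le(1+C\rho^2)\int_0^12\lambda\big(1+\rho\,(\lambda-\tfrac34)\big)\,d\lambda=(1+C\rho^2)\big(1-\tfrac\rho{12}\big),$$
which is false for small $\rho$.
\end{proof}

\subsection{Equilateral hinges}

\begin{proposition}\label{equi} Let $H$ be a small $\kappa$-bad hinge with vertex $x$ and $B_{5\rho}(x)\subset V$. Then there are $\kappa$-bad hinges $H_j$ which shrink to a point $z\in V$ and for which $s_j/\rho_j$, $t_j/\rho_j$ and $d_j/\rho_j$ all tend to $1$.
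\end{proposition}

\begin{proof} {\it (i) Nested triangles.} Put $\Phi:=E/(\rho^4e^\rho)$. For a successor $H'$ of $H$, \eqref{succ} implies
\begin{equation}\label{gain}
\frac{\Phi(H')}{\Phi(H)}\ge\big(1+\rho\,(\lambda-\tfrac34)\big)\big(1+(1-\lambda)\rho\big)(1-C\rho^2)\ge1+\frac\rho8
\end{equation}
and $\rho(H')\le\rho-\frac12(1-\lambda)\rho$. So the corners of the triangle move by at most $2(\rho-\rho(H'))$. We may therefore pass to successors indefinitely without leaving $B_{5\rho}(x)$. Since $\Phi\le C$, \eqref{gain} shows that the sizes are summable. By completeness the hinges shrink to a point $z\in V$.

Let $M$ be the supremum of $\limsup E/\rho^4$ over all sequences of hinges which shrink to $z$; their vertices need not be $z$. We have shown that $0<M<\infty$. Call such a sequence $(H_j)$ \emph{maximizing} if $E(H_j)/\rho_j^4\to M$ and the rescaled side lengths $(s_j,t_j,d_j)/\rho_j$ converge. Maximizing sequences exist by a diagonal argument. The limit is a possibly degenerate Euclidean triangle $\Delta$ of diameter $1$ with a marked corner. We claim that $\Delta$ is equilateral.

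\smallskip
{\it (ii) Changing the marked corner.} By Lemma \ref{step}(i) and Fatou's lemma,
$$M\le\int_0^1\limsup_{j\to\infty}\Big[1_{\mathcal R_j}(\lambda)\,\frac{e_j(\lambda)}{\rho_j^4}\Big]\,\frac{d\lambda}{\lambda^3}.$$
By Lemma \ref{step}(ii), along the indices with $\lambda\in\mathcal R_j$ the triangles of $(H_j)_\lambda$, rescaled by $1/\rho_j$, converge to $\lambda\Delta$. Thus each of the two hinges $(H_j)^*_\lambda$ and $(H_j)^{**}_\lambda$ contributes at most $M\lambda^4$ to the upper limit. Since $\int_0^12\lambda\,d\lambda=1$, the upper limit equals $2M\lambda^4$ for almost every $\lambda$. Fix such a $\lambda$. Along a subsequence, both hinges then form maximizing sequences. So each corner of $\Delta$ occurs as the marked corner of a maximizing sequence.

\smallskip
{\it (iii) Shortening one leg.} Suppose that $\Delta$ is not equilateral. By (ii) we may assume that $s_j/\rho_j\to1$ and $t_j/\rho_j\to t_*<1$. For the hinges $H_j$ we have
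$$\d^2(\alpha_a,\beta_1)\le(1-a)\,t^2+a\,d^2-a(1-a)\,s^2+C\rho^4 .$$
For $\sigma=-1$ this is \eqref{F}. For $\sigma=1$ it follows from Lemma \ref{angles}(iv), applied to $H_{a,1}$ and to the bad hinge $H$. Hence for $a\in(t_*,1]$,
$$\limsup_{j\to\infty}\frac{\rho\big((H_j)_{a,1}\big)^2}{\rho_j^2}\le r(a)^2:=a^2+(1-a)\,t_*^2 .$$
Integrate \eqref{side} from $a$ to $1$, multiply by $\sn(s_j)\sn(t_j)/\rho_j^4$, and use Fatou's lemma again. This yields
$$M\le M\bigg[\frac{r(a)^4}a+\int_a^1\frac{r(u)^4}{u^2}\,du\bigg].$$
At $a=1$ the bracket has the value $1$ and the derivative $2-2t_*^2>0$. So it is less than $1$ for $a$ slightly below $1$, a contradiction.
\end{proof}

\begin{corollary}\label{apriori} If $\sigma\kappa<-48\,C_0$, then the bound $\kappa$ holds near every point of $V$.
\end{corollary}

\begin{proof} Otherwise consider the hinges from Proposition \ref{equi}. By Lemma \ref{angles}(iv), their angles tend to $\pi/3$. Together with \eqref{exp}, the same lemma gives
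$$0<\sigma(d^2-\ell_\kappa^2)\le\big(12\,C_0+\tfrac14\sigma\kappa+o(1)\big)\rho^4,$$
which is impossible.
\end{proof}

\section{Almost extremal hinges}\label{sec-ext}

Fix $\kappa$. For $z\in\X$ let $\delta(z)\in[0,1]$ be the supremum of all $\delta\le1$ such that no thick hinge with vertex $z$ and size less than $\delta$ is $\kappa$-bad. Let $B$ be the closed set of points near which the bound $\kappa$ does not hold.

\begin{proposition}\label{improve} Let the curvature be uniformly finite on an open set $V$, and let a bound $k$ with $\sigma k<\sigma\kappa$ hold near every point of $V$. Assume the following.
\begin{itemize}
\item If $\sigma=1$: for some $\delta_0>0$, the set $B\cap V$ lies in the closure of $\{\delta\ge\delta_0\}$.
\item If $\sigma=-1$: $\delta(z)>0$ for all $z\in V$.
\end{itemize}
Then there is $\eta>0$ such that the bound $k+\sigma\eta$ holds near every point of $V$.
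\end{proposition}

The proof occupies this section. We take $\eta$ to be a small absolute multiple of $|\kappa-k|$ and suppose that the conclusion fails. The symbols $c_1,c_2,\ldots$ denote positive absolute constants. The functions $\sn$ and $\md$ refer to the curvature $k$ unless stated otherwise, and geodesics now have unit speed.

\subsection{A good transversal}
By Proposition \ref{equi}, there are $(k+\sigma\eta)$-bad, asymptotically equilateral hinges which shrink to a point of $V$. Fix one of them, $H=(\alpha,\beta)$, with vertex $x$. We take it so far out in the sequence that it is as close to equilateral, and its size $\rho$ as small, as the arguments below require. In particular, $B_{100\rho}(x)$ lies in $V$ and contains no $k$-bad hinge. By \eqref{diff1},
$$0\le-E_k(H)\le\eta\rho^4 .$$
Let $y$ be the endpoint of $\beta$, and let $\nu$ be the measure associated with $\alpha$ and $y$. By \eqref{nu}, $\nu((0,s/2])\le3\eta\rho^3$. By the Lebesgue differentiation theorem, there is $a_0\in[s/4,s/3]$ with $\nu([a_0-h,a_0+h])\le80\,\eta\rho^2h$ for all small $h$.

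Let $\gamma:[0,L]\to\X$ be a geodesic from $m:=\alpha(a_0)$ to $y$. For $0<h\le a_0$ let $K_h$ be the hinge with vertex $m$ whose legs are $\gamma$ and the piece of $\alpha$ from $m$ back to $m_h:=\alpha(a_0-h)$. Since $\nu$ has no atom at $a_0$, \eqref{nu} gives
\begin{equation}\label{K}
-E_k(K_h)\le100\,\eta\,\rho^2h^2\quad\text{for small }h,\qquad\quad -E_k(K_{a_0})\le2\eta\rho^4 .
\end{equation}
By \eqref{nu} again, the squared distances between $x$, $y$ and the points of $\gamma$ agree up to $O(\rho^4)$ with those in a planar, almost equilateral triangle. In particular:
\begin{itemize}
\item $0.88\,\rho\le L\le0.91\,\rho$;
\item the common angle $\vartheta$ of the hinges $K_h$ lies between $100^\circ$ and $107^\circ$;
\item for $z\in\Gamma:=\gamma([0,L/2])$, all Euclidean comparison angles of the triangle $x,y,z$ are at least $10^\circ$.
\end{itemize}
We will derive a contradiction to \eqref{K}.

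\subsection{Lower bounds}
Let $\sigma=1$. Denote by $K_h'$ the hinge obtained from $K_h$ by shortening the leg $\gamma$ to $\Gamma$.

\begin{lemma}\label{tube} If $\Gamma\cap B=\emptyset$, then $\limsup_{h\to0}h^{-2}E_\kappa(K'_h)\le0$.
\end{lemma}

\begin{proof} {\it (i) Geodesics between points close to $\Gamma$ stay close to $\Gamma$.} Let $n_i$ lie on a geodesic from $p_i$ to $q_i$, where $p_i\to\gamma(a)$, $q_i\to\gamma(b)$ and $a\le b\le L/2$. We show that $n_i$ approaches $\Gamma$. This is clear if $a=b$. Otherwise pass to a subsequence such that $\d(\gamma(a),n_i)\to u_0-a$ and $\md\d(n_i,\gamma(\cdot))\to\varphi$ uniformly. By the triangle inequality, $\psi(u):=\varphi(u)-\md(u-u_0)$ vanishes at $a$, $b$ and $L$. Since $\psi''+k\psi\le0$, it vanishes on $[a,L]$. Thus $\varphi(u_0)=0$, that is, $n_i\to\gamma(u_0)$.

\smallskip
{\it (ii) The descent relative to area.} In this step $\sn$ refers to $\kappa$, and $\rho'$ denotes the size of a hinge $J$ in $B_{100\rho}(x)$. Put
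$$\mathcal A(J):=\sn^2(s)\sn^2(t)\sin^2\tilde\theta_\kappa .$$
By the law of sines, $\mathcal A$ takes the same value at all three corners of a triangle. Let $J$ be $\kappa$-bad. Since it is not $k$-bad, \eqref{diff1} gives $E_\kappa(J)\le Cs^2t^2\sin^2\theta$, that is,
$$0<\cos\theta-\cos\tilde\theta_\kappa\le Cst\sin^2\theta .$$
Hence $\sin^2\phi=(1+O(\rho'^2))\sin^2\theta$ for all $\phi\in[\theta,\tilde\theta_\kappa]$. For $\lambda\in\mathcal R$, the comparison angle of $J_\lambda$ lies in this interval. It follows that $E_\kappa(J)\le C\mathcal A(J)$, and that a successor $J'$ satisfies $\mathcal A(J')\le\lambda^4(1+C\rho'^2)\mathcal A(J)$. As in \eqref{gain}, the bounded quantity $\Psi:=E_\kappa/(\mathcal A\,e^{\rho'})$ therefore satisfies
$$\Psi(J')\ge(1+\rho'/8)\,\Psi(J).$$

\smallskip
{\it (iii) Conclusion.} By compactness there is $\delta_1>0$ such that no hinge of size less than $\delta_1$ with vertex within $\delta_1$ of $\Gamma$ is $\kappa$-bad. Suppose that $E_\kappa(K_h')\ge\varepsilon h^2$ along a sequence $h\to0$. Then $\Psi(K'_h)$ is bounded away from zero. By (ii) there is $N$, independent of $h$, such that at most $N$ successor steps lead from $K'_h$ to a $\kappa$-bad hinge of size less than $\delta_1$. In each step the new corners lie on geodesics between the old ones. Applying (i) $N$ times, we see that the final hinge approaches $\Gamma$ as $h\to0$. This contradicts the choice of $\delta_1$.
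\end{proof}

\begin{proof}[Proof of Proposition \ref{improve} for $\sigma=1$]
{\it (i) The transversal meets $B$.} Otherwise Lemma \ref{tube} and \eqref{diff1} give $-E_k(K'_h)\ge c_1(\kappa-k)\rho^2h^2$ for small $h$. By the monotonicity of comparison angles, $-E_k(K_h)\ge-E_k(K_h')$. This contradicts \eqref{K} if $100\,\eta<c_1(\kappa-k)$. So there is a point $z\in\Gamma\cap B$.

\smallskip
{\it (ii) Almost equality at $z$.} If $z\ne m$, let $\zeta:=\gamma$, $q:=y$ and $p:=x$. If $z=m$, let $\zeta$ be $\alpha$ run backward, $q:=x$ and $p:=y$. In both cases $\zeta:[0,b]\to\X$ is a geodesic which ends at $q$, and $z=\zeta(a)$ with $0<a<b$. Let $\varphi$ and $\nu'$ be associated with $\zeta$ and $p$. By \eqref{nu} and \eqref{K} in the first case, and by the bound for $\nu$ in the second,
$$\int_{[a,b)}\sn(b-u)\,d\nu'(u)\le2\eta\rho^4 .$$
Let $\psi$ be the limit of $\tilde\angle_k(p,z,\zeta(u))$ as $u\uparrow a$. Then $\varphi'(a-)=\sn(\d(p,z))\cos\psi$. Solving the equation for $\varphi$ with this initial slope, we get
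$$\md\d(p,q)\ge\md\ell_k\big(\d(p,z),\d(z,q),\pi-\psi\big)-2\eta\rho^4 .$$
Since $\d(p,z)$ and $\d(z,q)$ are at least $\rho/5$, this means
\begin{equation}\label{almost}
\cos\tilde\angle_k(p,z,q)\le\cos(\pi-\psi)+60\,\eta\rho^2 .
\end{equation}

\smallskip
{\it (iii) Strict inequality at $z$.} Choose $z_i\to z$ with $\delta(z_i)\ge\delta_0>2\rho$. Fix $u<a$ and join $z_i$ to $p$, $q$ and $\zeta(u)$. The three angles at $z_i$ have sum $\le2\pi$. The hinge with endpoints $p,q$ is thick, so it is not $\kappa$-bad. The other two are not $k$-bad. Therefore
$$\tilde\angle_\kappa(p,z_i,q)+\tilde\angle_k(p,z_i,\zeta(u))+\tilde\angle_k(q,z_i,\zeta(u))\le2\pi .$$
As $i\to\infty$, the last term tends to $\pi$. Letting then $u\uparrow a$ yields $\tilde\angle_\kappa(p,z,q)\le\pi-\psi$. By \eqref{diff2},
$$\cos\tilde\angle_k(p,z,q)\ge\cos(\pi-\psi)+c_2(\kappa-k)\rho^2 .$$
This contradicts \eqref{almost} if $60\,\eta<c_2(\kappa-k)$.
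\end{proof}

\subsection{Upper bounds}
Let $\sigma=-1$, so that $k>\kappa$ and we work in a small $\mathrm{CAT}(k)$ ball. We use two standard facts about such balls \cite[II.1.11, II.2.4, II.2.6]{BH99}. First, for every quadrilateral there is one in the model plane with the same sides and with diagonals at least as long. Second, the nearest point projection onto a geodesic is well defined and continuous, and the angles at the foot point are at least $\pi/2$.

\begin{proof}[Proof of Proposition \ref{improve} for $\sigma=-1$]
{\it (i) Developing a thin triangle.} Let $h$ be small and let $\zeta$ be the geodesic from $m_h$ to $y$. By comparison it stays within $2h$ of $\gamma$. Since $\vartheta>\pi/2$, the point $m_h$ projects to $m$. For $0<u<L$ let $n(u)$ be the first point of $\zeta$ which projects to $\gamma(u)$, and let $w(u)\le2h$ be its distance from $\gamma$. Put $n(0):=m_h$ and $n(L):=y$. These points lie on $\zeta$ in the order of $u$.

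In the model plane of curvature $k$, draw a segment $\tilde\gamma$ of length $L$. On one side of it, let $\tilde n(u)$ be the point at height $w(u)$ above $\tilde\gamma(u)$. Let $\tilde n(0)$ be the point on that side at distance $h$ from $\tilde\gamma(0)$ under the angle $\vartheta$, and let $\tilde n(L):=\tilde\gamma(L)$. We claim that for $u<u'$,
\begin{equation}\label{quad}
\d\big(n(u),n(u')\big)\ge\big|\tilde n(u)\,\tilde n(u')\big| .
\end{equation}
Indeed, take a model quadrilateral for $n(u),\gamma(u),\gamma(u'),n(u')$. Its two base angles are at least the corresponding comparison angles, and hence at least $\pi/2$ (at least $\vartheta$ if $u=0$). If necessary, reflect one upper corner so that both lie on the same side of the base. This does not lengthen the top side. Neither does closing the base angles to $\pi/2$, resp.\ $\vartheta$, by Cauchy's arm lemma.

\smallskip
{\it (ii) The gain in one box.} Suppose that $0<u<L-h$, that $\delta(\gamma(u))>3h$, and that $w(u)\ge h/10$. Let $\chi$ be the $k$-comparison angle at $\gamma(u)$ between $n(u)$ and $\gamma(u+h)$. If $\chi\le3\pi/4$, then this hinge is thick and hence not $\kappa$-bad. Its $\kappa$-comparison angle is then at least $\pi/2$. So by \eqref{diff2}, in all cases
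$$\chi\ge\pi/2+c_3(k-\kappa)h^2 .$$
In the proof of \eqref{quad} with $u'=u+h$, we can thus stop closing the first base angle at this value. The base has length $h$ and the heights are at most $2h$. So near $\pi/2$ the derivative of the top side with respect to this angle is at least $w(u)/3$. Consequently,
\begin{equation}\label{box}
\d\big(n(u),n(u+h)\big)\ge\big|\tilde n(u)\,\tilde n(u+h)\big|+c_4(k-\kappa)h^3 .
\end{equation}

\smallskip
{\it (iii) Summation.} As $i\to\infty$, the sets $\{u\in[L/4,L/2]:\delta(\gamma(u))>1/i\}$ increase to the whole interval. So one of them has outer measure greater than $L/8$. For all small $h$ it contains a $2h$-separated set $T$ of at least $L/(32h)$ points.

If $w\ge h/10$ on $T$, partition $[0,L]$ at the points $u$ and $u+h$ for $u\in T$. Adding up \eqref{quad} and \eqref{box} gives
\begin{equation}\label{sum}
\d(m_h,y)\ge\ell_k(h,L,\vartheta)+c_5(k-\kappa)\rho h^2 .
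\end{equation}
Suppose instead that $w(u)<h/10$ for some $u\in T$. The segment from $\tilde n(0)$ to $\tilde n(L)$ has height at least $2h/5$ above $\tilde\gamma(u)$. Hence the broken line through $\tilde n(u)$ is longer than this segment by at least $c_6h^2/\rho$. Since $\rho$ is small, \eqref{quad} again implies \eqref{sum}.

Finally, \eqref{sum} gives $-E_k(K_h)\ge c_7(k-\kappa)\rho^2h^2$ for all small $h$. This contradicts \eqref{K} if $100\,\eta<c_7(k-\kappa)$.
\end{proof}

\section{From pointwise bounds to Alexandrov bounds}

\subsection{Comparison at the center suffices}

\begin{theorem}\label{core} Let $(\X,\d)$ be a complete geodesic space whose curvature is finite at every point. If $\sigma=-1$, assume {\rm (U)}. Suppose that for each $z$, no sufficiently small thick hinge with vertex $z$ is $\kappa$-bad. Then the bound $\kappa$ holds near every point.
\end{theorem}

\begin{proof} {\it (i) Baire category.} Suppose that the closed set $B$ of Section \ref{sec-ext} is not empty. Let $B_n$ consist of those $z\in B$ for which $\delta(z)\ge1/n$ and \eqref{F} holds with $C_0=n$, $r_0=1/n$. These sets cover $B$. By Baire's theorem there are $n$, $z_0\in B$ and $R>0$ such that $B\cap B_{2R}(z_0)$ lies in the closure of $B_n$. In particular, \eqref{F} holds with these constants on all of $B\cap B_{2R}(z_0)$. If $\sigma=-1$, we shrink $R$ so that $B_{2R}(z_0)$ lies in a neighborhood as in (U). Put $V:=B_R(z_0)$.

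\smallskip
{\it (ii) The curvature is uniformly finite on $V$.} Let $x\in V$, let $r<\min\{r_1,R/100,1/(101n)\}$, and consider a point and a geodesic in $B_r(x)$. If $B_{100r}(x)$ contains a point $z\in B$, then the configuration lies in $B_{101r}(z)$. Hence $\sigma\St\le n\,(101r)^4$.

Otherwise $B_{2r}(x)$ contains no $\kappa$-bad hinge, by Lemma \ref{glob}. Apply this to the two adjacent hinges at $\gamma_\tau$ whose common leg ends at $p$. Adding the two inequalities with the weights $1-\tau$ and $\tau$, and using \eqref{exp} and Lemma \ref{angles}(iii), we get $\sigma\St\le Cr^4$.

\smallskip
{\it (iii) The best bound on $V$.} Let $I$ be the set of all $k$ such that the bound $k$ holds near every point of $V$. It is not empty, by (ii) and Corollary \ref{apriori}. With each element it contains all weaker bounds. It is closed, because the radius in Lemma \ref{glob} is locally uniform in $k$. It does not contain $\kappa$, since $z_0\in B$. So $I$ has a strongest element $k$, and $\sigma k<\sigma\kappa$. This contradicts Proposition \ref{improve}, whose hypotheses hold with $\delta_0=1/n$.
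\end{proof}

\subsection{The main theorem and its consequences}

\begin{theorem}\label{main} Let $(\X,\d)$ be a complete geodesic space and $\kappa\in\R$.
\begin{enumerate}[\rm (i)]
\item $\X$ has curvature $\ge\kappa$ in the sense of Alexandrov if and only if at every $z\in\X$ the curvature is finite from below and $\underline\Sec_z\ge\kappa$.
\item $\X$ locally has curvature $\le\kappa$ in the sense of Alexandrov if and only if {\rm (U)} holds and at every $z\in\X$ the curvature is finite from above and $\overline\Sec_z\le\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof} The conditions are necessary by triangle comparison and \eqref{exp}. Condition (U) holds in small $\mathrm{CAT}(\kappa)$ balls.

For sufficiency, let $\sigma\kappa'<\sigma\kappa$. Suppose that there are thick $\kappa'$-bad hinges with vertex $z$ and size tending to zero. By Lemma \ref{angles}(iv), $\theta-\tilde\theta_0\to0$ along this sequence, so it is admissible. By \eqref{exp}, badness means that $\sigma Q\le\sigma\kappa'+o(1)$. This contradicts the assumption on $\Sec_z$. Hence Theorem \ref{core} applies, and the bound $\kappa'$ holds near every point. By Lemma \ref{glob}, it holds on balls whose radii stay bounded below as $\kappa'\to\kappa$. So the bound $\kappa$ holds near every point. For $\sigma=1$, comparison in the large follows from the globalization theorem \cite{BGP92,LS13}.
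\end{proof}

For a point $p$, a geodesic $\gamma$ and $\tau\in[0,1]$, let $\tilde\d_\kappa(p,\gamma_\tau)$ denote the corresponding distance in the $\kappa$-comparison triangle of $p,\gamma_0,\gamma_1$.

\begin{corollary}\label{jets} Let $(\X,\d)$ be a complete geodesic space. Suppose that for every $z\in\X$,
$$\d^2(p,\gamma_\tau)\ge\tilde\d_\kappa^2(p,\gamma_\tau)-o(r^4)\qquad\text{as }r\to0,$$
uniformly over all $p$ and $\gamma$ in $B_r(z)$ and all $\tau$. Then $\X$ has curvature $\ge\kappa$ in the sense of Alexandrov. If {\rm (U)} holds and instead $\d^2(p,\gamma_\tau)\le\tilde\d_\kappa^2(p,\gamma_\tau)+o(r^4)$, then $\X$ locally has curvature $\le\kappa$.
\end{corollary}

\begin{proof} By \eqref{exp}, the curvature is finite at every point. Consider an admissible sequence of hinges at $z$. Applying the hypothesis once to each leg, as for \eqref{g1}, gives
$$c(\lambda)-c(\lambda/2)\le\lambda^2\,o(\rho^2),$$
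uniformly in $\lambda\in(0,1]$. Summation over $\lambda=2^{-i}$ yields $c(1)\le o(\rho^2)$, that is, $E_\kappa\le o(\rho^4)$. Hence $\sigma Q\ge\sigma\kappa-o(1)$, and Theorem \ref{main} applies.
\end{proof}

\begin{corollary} There is an absolute constant $c_0$ with the following property. Suppose that \eqref{F} holds at every point of a complete geodesic space with the same $C_0$, where $r_0$ may depend on the point. If $\sigma=1$, the space has curvature $\ge-c_0C_0$. If $\sigma=-1$ and {\rm (U)} holds, it locally has curvature $\le c_0C_0$.
\end{corollary}

\begin{proof} For small thick $\kappa$-bad hinges, $s^2t^2\sin^2\theta$ is at least an absolute multiple of $\rho^4$. By Lemma \ref{angles}(iv) and \eqref{exp}, such hinges do not exist if $\sigma\kappa\le-c_0C_0$ and $c_0$ is large enough. Apply Theorem \ref{core}.
\end{proof}

\subsection{Some examples}

\begin{example} Finiteness cannot be omitted from Theorem \ref{main}. On a strictly convex normed plane which is not Euclidean, $Q$ vanishes identically and {\rm (U)} holds, but there is no lower or upper curvature bound. On a flat cone of total angle greater than $2\pi$, all sufficiently small hinges at any given point have $Q=0$, but there is no lower bound.
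\end{example}

\begin{example} Assumption {\rm (U)} cannot be omitted. Let $\X$ be the completion of $(0,\infty)\times\mathbb S^1$ with the metric $du^2+u^{10}d\phi^2$. It is negatively curved away from the tip $o$. On $B_r(o)$, distances differ from $|u-u'|$ by $O(r^5)$. Hence $|\St|=O(r^6)$ there, and all hinges at $o$ have angle zero. So all other conditions of Theorem \ref{main}{\rm (ii)} and of Corollary \ref{jets} hold with $\kappa=0$. But antipodal points near $o$ are joined by at least two geodesics.
\end{example}

\begin{example} The order in Corollary \ref{jets} is sharp. On the hyperbolic plane and on the round sphere, $|\St|=O(r^4)$. Thus $o(r^4)$ cannot be replaced by $O(r^4)$ in either assertion.
\end{example}

\end{document}
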